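\documentclass[11pt, letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\IK}{\Bbbk}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\aS}{\mathfrak{S}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Poly}{\textup{Poly}}
\newcommand{\per}{\textup{per}}
\renewcommand{\det}{\textup{det}}
\newcommand{\hdet}{\textup{hdet}}
\newcommand{\Det}{\textup{Det}}
\newcommand{\Per}{\textup{Per}}
\newcommand{\sgn}{\textup{sgn}}
\newcommand{\ev}{\textup{ev}}
\newcommand{\spn}{\textup{span}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\VNP}{\textup{\textsf{VNP}}}
\newcommand{\dcbar}{\underline{\textup{\textsf{dc}}}}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}

\swapnumbers
\numberwithin{equation}{section}
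\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Completeness in geometric complexity theory:\\ Symmetries separate orbit closures\\ in positive characteristic and over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\maketitle

\begin{abstract}
Geometric complexity theory (GCT) was built on the expectation that orbit closures of highly symmetric polynomials can always be told apart by representation theory.
Mulmuley and Sohoni made this precise in two conjectures: the orbit closure of the determinant is cut out by the modules that its symmetry group forbids, and occurrence obstructions separate it from the padded permanent.
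Over the complex numbers, B\"urgisser, Ikenmeyer and Panova showed that these obstructions do not exist.

We prove that the expectation is correct once representations are no longer semisimple.
In every positive characteristic not dividing $n$, the orbit closure of $\det_n$ is the zero set of the modules of polynomials whose duals have no invariant under the symmetries of $\det_n$.
In every positive characteristic, and also over the integers, occurrence obstructions are \emph{complete} for polynomials $p$ that are characterized by unipotent symmetries: $p$ lies in an orbit closure if and only if in each degree there is some equivariant surjection between the two coordinate rings.
If both polynomials are of this kind, then in positive characteristic a single composition multiplicity, defined from the two symmetry groups alone, decides the containment.

As a consequence, these obstructions determine the border rank of matrix multiplication exactly, and their existence for the padded permanent is equivalent to a superpolynomial lower bound on its border determinantal complexity.
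By the lower bounds announced in 2026, they therefore exist, and they are labeled by one-row partitions.
The main tool is a localization theorem for invariant functionals on Frobenius powers.
\end{abstract}

\section{Motivation: Geometric complexity theory}\label{sec:motivation}

\paragraph{Symmetries}
Let a general linear group $G$ act on a space $V$ of homogeneous polynomials, and let $H_p\subseteq G$ be the stabilizer of $p\in V$.
One says that $p$ is \emph{characterized by its symmetries} if the only polynomials fixed by $H_p$ are the multiples of $p$.
The determinant, the permanent and the matrix multiplication tensor have this property.
The program of Mulmuley and Sohoni \cite{MS01,MS08} aims to turn it into complexity lower bounds.

\paragraph{Orbit closures}
Let $G=\GL_{n^2}$, let $m<n$, and let $z$ be a variable that does not occur in $\per_m$. Put
\[
\Det_n:=\overline{G\,\det_n},\qquad \Per_{m,n}:=\overline{G\,(z^{n-m}\per_m)}.
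\]
The border determinantal complexity satisfies $\dcbar(\per_m)>n$ exactly when $\Per_{m,n}\not\subseteq\Det_n$.
Lower bounds on border rank and on border Waring rank are noncontainments of the same type.

\paragraph{Obstructions}
An inclusion $X\subseteq Y$ of orbit closures gives a surjection $\IC[Y]_d\to\IC[X]_d$ of $G$-modules in each degree $d$.
The plan of GCT is to forget the ring structure and to prove that no such surjection of modules exists.
An irreducible module that appears more often in $\IC[X]_d$ than in $\IC[Y]_d$ is a \emph{multiplicity obstruction}.
If it does not appear in $\IC[Y]_d$ at all, it is an \emph{occurrence obstruction}.

Symmetries enter as follows.
A $G$-module $M$ is \emph{$H_q$-admissible} if $M^*$ contains a nonzero $H_q$-invariant.
Evaluation at $q$ is an invariant functional, so every nonadmissible submodule of $\IC[V]_d$ consists of equations for $\overline{Gq}$.
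In \cite[\S2 and \S4]{MS08} one finds the following two conjectures, in stronger forms.
\begin{description}
\item[Second fundamental theorem.] $\Det_n$ is the common zero set of the modules of polynomials on $V$ that are not $H_{\det_n}$-admissible.
\item[Existence of obstructions.] If $m$ is large and $n$ is polynomially bounded in $m$, then there is an occurrence obstruction against $\Per_{m,n}\subseteq\Det_n$.
\end{description}
The first conjecture says that symmetries are a complete method for proving nonmembership in $\Det_n$, and it is the argument given in \cite{MS08} for the second.
Both express the belief that no information is lost in passing from these polynomials to representation theory, see \cite[\S2.5.2]{Mul09}.

\paragraph{What is known}
The second conjecture is false over $\IC$: there are no occurrence obstructions once $n$ exceeds a fixed polynomial in $m$ \cite{BIP19}.
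The positive results concern much weaker separations.
Occurrence obstructions prove a lower bound of roughly $\frac32 n^2$ on the border rank of matrix multiplication \cite{BI13}, and multiplicity obstructions separate power sums from products of linear forms \cite{DIP20}.
Ikenmeyer and Kandasamy \cite{IK20} obtained a separation of the latter kind from the symmetry groups of both polynomials.
They proposed to work from this example towards separations with complexity theoretic content, and their paper is our starting point.

Meanwhile, superpolynomial lower bounds on the border complexity of the permanent have been announced \cite{Cla26,OAI26}.
Together with \cite{BIP19}, they show that over $\IC$ the first conjecture fails too.
The question remains whether the representations themselves can witness the separation.

\paragraph{Other coefficients}
Over $\IC$ a module is determined by its multiplicities.
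Over $\IZ$, or over a field of characteristic $\ell>0$, it also remembers how its composition factors are glued.
The notions above still make sense there if one does not insist on irreducible modules.
Admissibility needs no change.
The existence of a multiplicity obstruction means that one module is not a quotient of another.
The existence of an occurrence obstruction means that it is not even a quotient of a direct sum of copies of the other.
We take this last property as the definition.

\section{Our contribution}

We show that with this reading both conjectures hold in positive characteristic, and that obstructions are a complete method for the central problems of GCT.
\begin{enumerate}
\item The second fundamental theorem holds for $\Det_n$ in every positive characteristic that does not divide $n$ (Theorem~\ref{thm:sft}).
Thus \emph{every} polynomial outside $\Det_n$ is excluded by a module that is forbidden by the symmetries of the determinant.
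\item Suppose that $p$ is characterized by unipotent symmetries, as the determinant, the hyperdeterminant and matrix multiplication are.
Then $p$ lies outside a closed $G$-stable set $Y$ if and only if there is an occurrence obstruction (Theorem~\ref{thm:complete}).
The same holds for the classical problem over $\IC$, if the equivariant maps are required to have integer coefficients.
\item Suppose that $q$ is a second such polynomial.
In positive characteristic, whether $p\in\overline{Gq}$ is decided by one coefficient $\kappa_d(H_p,H_q)\in\{0,1\}$.
Its definition involves the two symmetry groups and no orbit closure.
So the goal of \cite{IK20}, a separation from the two symmetry groups, can be reached for all such pairs.
\item Obstructions against $\Per_{m,n}\subseteq\Det_n$ capture $\dcbar(\per_m)$ up to a polynomial change of both parameters (Theorem~\ref{thm:perdet}).
With \cite{Cla26,OAI26}, they exist for all polynomially bounded $n$ and all large $m$ (Corollary~\ref{cor:exist}).
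\item Obstructions determine the border rank of matrix multiplication exactly, and that of an arbitrary tensor up to an additive term that is linear in its dimensions (Theorem~\ref{thm:tensors}).
\end{enumerate}

The obstruction always lies at the one-row partition, which over $\IC$ has multiplicity one in every coordinate ring and carries no information.
In characteristic $\ell$ and degree $d=\ell^e$, the corresponding weight vector generates the $d$-th powers of all linear forms on $V$.
An arbitrary equivariant map therefore acts on these powers as a multiple of the restriction map.
On the other hand, a functional that is invariant under unipotent symmetries only sees their fixed points when it is applied to Frobenius powers (Theorem~\ref{thm:loc}).
If the fixed point $p$ is missing from $Y$, these two facts force the multiple to be zero.

\subsection*{Related work}
We know of no earlier completeness theorem for occurrence or multiplicity obstructions in these problems, but the ingredients have precedents.
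For finite groups in characteristic $\ell$, the module structure of a coordinate ring is tied to the fixed points of $\ell$-subgroups by the transfer and the Brauer construction, see \cite{BC08,Sym22}.
A related fixed point theory for the group scheme $\alpha_\ell$ appears in \cite{BFRSW25}.
Theorem~\ref{thm:loc} belongs to this circle of ideas, and its proof rests on an identity of Hochschild \cite{Hoc55}.
The differential forms in Section~\ref{sec:sft} are the ones familiar from the Cartier operator.
That isomorphisms of plethysms can break down in positive characteristic is shown in \cite{MW22}.
The hardness of the hyperdeterminant is due to Gurvits \cite{Gur04}, and \cite{Ike26} studies $\VNP$-complete polynomials with continuous symmetries for use in GCT.

\subsection*{Limitations}
We prove that obstructions exist whenever the separation holds, and we say where they are.
We do not prove a new complexity lower bound, and we have no efficient way to evaluate $\kappa_d$.
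Our second fundamental theorem is set-theoretic and uses reducible modules, whereas \cite{MS08} work over $\IC$ with irreducible ones and also ask for an equality of schemes.
We say nothing about the existence of multiplicity obstructions with complex coefficients.
The preprints \cite{Cla26,OAI26} enter our results only through the last sentence of Corollary~\ref{cor:exist}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:results} contains the precise statements.
Section~\ref{sec:onerow} collects facts about the one-row partition.
Section~\ref{sec:proofmain} deduces the main technical theorem from the Frobenius Localization Theorem~\ref{thm:loc}.
Section~\ref{sec:sft} proves the second fundamental theorem.
Sections~\ref{sec:perdet}--\ref{sec:powersums} treat the permanent, tensors and power sums.
The Localization Theorem is proved in Section~\ref{sec:loc}.

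\section{Preliminaries}\label{sec:prelim}

Let $\IK$ be an algebraically closed field. The letter $\ell$ always denotes a prime.
Let $V$ be the space of polynomials in $h$ groups of variables that are homogeneous of degree $n_i\geq1$ in the $i$-th group.
Let $G$ be the product of the $h$ general linear groups, acting by substitution, and put $n:=\sum_i n_i$.
The case $h=1$ gives the space $\Poly^n\IK^N$ of forms, and the case $h=3$, $n_i=1$ gives tensors.

A \emph{$G$-variety} is a Zariski closed $G$-stable subset $Y\subseteq V$ that contains a nonzero polynomial.
It is a cone, and it is also stable under noninvertible substitutions.
We write $I(Y)$ for its vanishing ideal and $Y^S$ for the set of its points that are fixed by a subgroup $S\subseteq G$.
The coordinates on $V$ are the coefficients of the monomials.
If $\IK=\IC$, then $\IZ[Y]_d\subseteq\IC[Y]_d$ denotes the group of restrictions of degree $d$ forms with integer coefficients.

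\begin{definition}\label{def:obstruction}
Let $X$ and $Y$ be $G$-varieties.
There is an \emph{occurrence obstruction} against $X\subseteq Y$ in degree $d$ if $\IK[X]_d$ is not the sum of the images of the $G$-equivariant linear maps $\varphi:\IK[Y]_d\to\IK[X]_d$.

For $\IK=\IC$ we call $\varphi$ \emph{integral} if $\varphi(\IZ[Y]_d)\subseteq\IZ[X]_d$.
There is an \emph{integral occurrence obstruction} in degree $d$ if $\IZ[X]_d$ is not the sum of the groups $\varphi(\IZ[Y]_d)$, where $\varphi$ runs over the integral equivariant maps.
\end{definition}

In characteristic zero the first notion is the usual one, by Schur's lemma.
Either kind of obstruction excludes the restriction map, and so proves $X\not\subseteq Y$.

Let $W_d:=(\IK[V]_d)^*$, and let $\ev_y\in W_d$ be the evaluation at $y\in V$.
Let $L_d$ be the simple $G$-module whose highest weight consists of the one-row partitions $(n_1d),\ldots,(n_hd)$.
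For a $G$-module $M$ and a subgroup $S$, let $\gen{M}{S}$ be the $G$-submodule generated by the invariants $M^S$.
For subgroups $S,S'\subseteq G$ we define the composition multiplicity
\[
\kappa_d(S,S'):=\big[\,\gen{\gen{W_d}{S'}}{S}:L_d\,\big].
\]

An \emph{additive one-parameter subgroup} is a homomorphism of algebraic groups $u:(\IK,+)\to\GL(V)$.
The matrix entries of $u(t)$ are polynomials in $t$.
A group $U$ acting on $V$ is \emph{additively generated} if it is generated by finitely many additive one-parameter subgroups.
In characteristic $\ell$, a \emph{level} of $U$ is a power $Q$ of $\ell$ that exceeds the degrees of all matrix entries of such a set of generators.
A nonzero $p\in V$ is \emph{characterized by unipotent symmetries} if $V^U=\IK p$ for some additively generated $U\subseteq G$.
A level of $U$ is then also called a level of $p$.
The property survives when an unused variable $w$ is added: include the substitutions $w\mapsto w+tx$, where $x$ is an old variable of the same group.

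For even $b$, consider
\[
\Delta_{b,r}:=\sum_{\sigma_2,\ldots,\sigma_b\in\aS_r}\sgn(\sigma_2\cdots\sigma_b)\prod_{i=1}^r x_{i,\sigma_2(i),\ldots,\sigma_b(i)}.
\]
Then $\Delta_{2,r}=\det_r$, and $\hdet_r:=\Delta_{4,r}$ is Cayley's first hyperdeterminant.
We recall the following classical fact with a proof, because we need it in all characteristics.

\begin{lemma}\label{lem:unique}
Let $(\SL_r)^b$ act on the $b$ indices of the variables.
The invariants of degree $r$ are the multiples of $\Delta_{b,r}$.
\end{lemma}
\begin{proof}
Since $b$ is even, $r!\,\Delta_{b,r}$ is the signed sum of $\prod_i x_{\sigma_1(i),\ldots,\sigma_b(i)}$ over all $b$-tuples of permutations.
A matrix $g$ acting on one index multiplies this sum by $\det(g)$.
This is a polynomial identity over $\IZ$, so we may cancel $r!$, and $\Delta_{b,r}$ is invariant over $\IK$.
Conversely, invariance under diagonal matrices forces each monomial to use every value exactly once in each of the $b$ positions.
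Signed permutation matrices permute these monomials transitively up to sign, so the invariant space has dimension at most one.
\end{proof}

The group $\SL_r$ is generated by elementary matrices, which act on the variables linearly in $t$.
Hence $\det_r$ and $\hdet_r$ are characterized by unipotent symmetries.
On forms of degree $n$, these groups have a level $Q\leq\ell n$.

\begin{definition}
Let $U\subseteq G$ be additively generated, let $p\in V^U$, and let $Y$ be a $G$-variety.
A \emph{certificate} of degree $\delta$ for $(p,Y,U)$ consists of $f\in V^*$ and $F\in I(Y)_\delta$ such that $f(p)=1$ and $F$ agrees with $f^\delta$ on $V^U$.
\end{definition}

\begin{lemma}\label{lem:cert}
If $p\notin\spn(Y^U)$, then a certificate exists.
If $V^U=\IK p$ and some element of $I(Y)_\delta$ does not vanish at $p$, then there is a certificate of degree $\delta$.
\end{lemma}
\begin{proof}
For the first statement, choose $f$ with $f(p)=1$ that vanishes on $Y\cap V^U$.
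By the Nullstellensatz some power $f^\delta$ lies in $I(Y)+I(V^U)$, and both ideals are homogeneous.
For the second statement, scale the equation so that $F(p)=1$, and take any $f$ with $f(p)=1$.
\end{proof}

\section{Result details}\label{sec:results}

\begin{theorem}[Main technical theorem]\label{thm:main}
Let $X$ and $Y$ be $G$-varieties, let $U\subseteq G$ be additively generated, and let $p\in X^U$.
Suppose that $(p,Y,U)$ has a certificate of degree $\delta$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\IK$ have characteristic $\ell$, and let $Q$ be a level of $U$.
There is an occurrence obstruction against $X\subseteq Y$ in every degree $d=\ell^e\geq Q\delta$.
\item Suppose in addition that $V^{H_p}=\IK p$, and that $Y=\overline{Gq}$, where $q$ is characterized by unipotent symmetries with level $Q$.
Then $\kappa_d(H_p,H_q)=0$ in these degrees.
\item Let $\IK=\IC$.
For all but finitely many primes $\ell$ there is an integral occurrence obstruction against $X\subseteq Y$ in degree $\ell^2$.
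\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:proofmain}.

\subsection*{Obstructions are complete}

\begin{theorem}\label{thm:complete}
Let $p$ be characterized by unipotent symmetries, and let $Y$ be a $G$-variety.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item In characteristic $\ell$, we have $p\notin Y$ if and only if there is an occurrence obstruction against $\overline{Gp}\subseteq Y$.
\item In characteristic $\ell$, if $q$ is also characterized by unipotent symmetries, then for all large $e$
\[
\kappa_{\ell^e}(H_p,H_q)=\begin{cases}1&\text{if }p\in\overline{Gq},\\0&\text{if }p\notin\overline{Gq}.\end{cases}
\]
\item Over $\IC$, we have $p\notin Y$ if and only if there is an integral occurrence obstruction against $\overline{Gp}\subseteq Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the case of nonmembership, combine Lemma~\ref{lem:cert} with Theorem~\ref{thm:main}.
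In the case of membership, restriction of functions shows that there is no obstruction, and Lemma~\ref{lem:top} below gives $\kappa_d=1$.
\end{proof}

Part (1) loses little in the degree.
Let $\delta$ be the least degree of an equation of $Y$ that does not vanish at $p$.
In degrees below $\delta$ restriction is well defined, so there is no obstruction.
By Theorem~\ref{thm:main} there is one in a degree below $\ell Q\delta$.

Part (1) also shows that in positive characteristic \emph{the modules determine the orbit closure}.
If $\IK[Y]_d\cong\IK[\overline{Gp}]_d$ as $G$-modules for all $d$, then $\overline{Gp}\subseteq Y$, and comparing Hilbert functions gives $Y=\overline{Gp}$.

\subsection*{The second fundamental theorem}

The next theorem makes no assumption on the polynomial that is to be excluded.

\begin{theorem}\label{thm:sft}
Let $\IK$ have characteristic $\ell$.
\begin{enumerate}[label=\textup{(\arabic*)}]
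\item Let $q$ be characterized by unipotent symmetries.
A polynomial $p\in V$ lies in $\overline{Gq}$ if and only if $\ev_p\in\gen{W_d}{H_q}$ for all $d$.
\item Let $V=\Poly^n\IK^{n^2}$, where $n\geq2$ and $\ell\nmid n$.
Then $\Det_n$ is the common zero set of the submodules $M\subseteq\IK[V]_d$, $d\geq1$, that are not $H_{\det_n}$-admissible.
A single such module suffices.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:sft}.

\subsection*{Permanent versus determinant}

The permanent is not characterized by unipotent symmetries, but its orbit closure contains a padded hyperdeterminant.
This is enough at the cost of a polynomial.
In the next two statements, $\IK$ is either $\IC$ or a field of odd characteristic $\ell$.
The word \emph{obstruction} means an integral occurrence obstruction in the first case and an occurrence obstruction in the second.

\begin{theorem}\label{thm:perdet}
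There are constants $a$ and $C$ such that for all $r\geq2$ and $r^a\leq m<n$,
\[
\dcbar(\per_r)>Cn^4
\ \Longrightarrow\
\text{there is an obstruction against }\Per_{m,n}\subseteq\Det_n
\ \Longrightarrow\
\dcbar(\per_m)>n.
\]
In characteristic $\ell$, the first condition gives an obstruction in degree $d=\ell^{n^5}$.
It also gives $\kappa_d(H_p,H_{\det_n})=0$ for the point $p=z^{n-r}\hdet_r$ of $\Per_{m,n}$.
\end{theorem}

For fixed $\ell$, the label $(nd)$ of the obstruction is thus explicit and has polynomial bit length.
The proof is in Section~\ref{sec:perdet}.

\begin{corollary}\label{cor:exist}
The following statements are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $c$ and all large $m$ we have $\dcbar(\per_m)>m^c$.
\item For every $c$, all large $m$ and all $m<n\leq m^c$, there is an obstruction against $\Per_{m,n}\subseteq\Det_n$.
\end{enumerate}
By the lower bounds of \textup{\cite{Cla26,OAI26}}, both statements hold.
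\end{corollary}
\begin{proof}
The equivalence is Theorem~\ref{thm:perdet} with $r=\lfloor m^{1/a}\rfloor$.
By \cite[Thm.~1.4]{Cla26}, there is a constant $b>0$ such that in characteristic different from~$2$ every circuit approximating $\per_m$ has size at least $m^{b(\log m)^{1/3}}$ for all large $m$.
Over $\IC$, \cite[Thm.~1.1]{OAI26} gives the border lower bound $\exp(\Omega((\log m/\log\log m)^2))$.
We use these results as they are restated in \cite[\S5]{Pru26} and \cite[\S14.2]{One26}.
The determinant has circuits of polynomial size, and limits in the Zariski closure are realized by approximating circuits \cite{Bur04}. This gives (i).
\end{proof}

\subsection*{Border rank}

Let $\cA$ be a finite dimensional unital associative algebra with multiplication tensor $\mu_\cA$.
For $\varrho\geq\dim\cA$ we regard $\mu_\cA$ as an element of $V=(\IK^\varrho)^{\otimes3}$.
The tensors of border rank at most $\varrho$ form the orbit closure $\Sigma_\varrho\subseteq V$ of the unit tensor.

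\begin{theorem}\label{thm:tensors}
Suppose that the center of $\cA$ is local and that $\cA$ is generated by nilpotent elements $x$, which in characteristic $\ell$ satisfy $x^\ell=0$.
In characteristic $\ell$, the border rank of $\mu_\cA$ exceeds $\varrho$ if and only if there is an occurrence obstruction against $\overline{G\mu_\cA}\subseteq\Sigma_\varrho$.
Over $\IC$ the same holds with integral occurrence obstructions.
\end{theorem}

The proof is in Section~\ref{sec:tensors}.
Matrix algebras are generated by the off-diagonal matrix units, so the theorem covers matrix multiplication in every characteristic.
Moreover, any bilinear map $T:\IK^N\times\IK^N\to\IK^N$ defines a local algebra $\cA=\IK\oplus\IK^N\oplus\IK^N\oplus\IK^N$, in which $T$ gives the only nonzero products in the radical.
This algebra is generated by elements of square zero.
The border rank of $\mu_\cA$ is at least that of $T$, and it exceeds it by at most $6N+1$, the number of terms that involve the unit.

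\section{The one-row partition}\label{sec:onerow}

Let $y_0\in V$ be the monomial that uses only the first variable of each group, and let $\eps\in V^*$ be its coefficient.
For a point $a$, that is, an assignment of values to the variables, define $\eps_a\in V^*$ by $\eps_a(y):=y(a)$.
The $\eps_a$ span $V^*$, and the nonzero ones form the $G$-orbit of $\eps$.
Replacing all variables of each group by multiples of the first one turns $y$ into $y(a)y_0$.
Hence every $G$-variety contains $y_0$.

The monomial $y_0$ spans the highest weight space of $V$.
Therefore $\ev_{y_0}$ spans the highest weight space of $W_d$, its weight is the highest weight of $L_d$, and $\eps^d$ spans the dual weight space of $\IK[V]_d$.

\begin{lemma}\label{lem:top}
For a submodule $M\subseteq W_d$, we have $[M:L_d]=1$ if $\psi(\eps^d)\neq0$ for some $\psi\in M$, and $[M:L_d]=0$ otherwise.
If $p\in\overline{Gq}$, then $\ev_p\in\gen{W_d}{H_q}$.
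If moreover $p\neq0$, then $\kappa_d(H_p,H_q)=1$.
\end{lemma}
\begin{proof}
No weight of $M$ is higher than that of $\ev_{y_0}$, so $[M:L_d]$ is the dimension of this weight space in $M$.
The component of $\psi$ in this weight is $\psi(\eps^d)\ev_{y_0}$, which proves the first statement.

If $p\in\overline{Gq}$, then $\ev_p$ is a linear combination of the translates $\ev_{gq}$ of the $H_q$-invariant $\ev_q$.
So $\ev_p$ is an $H_p$-invariant element of $\gen{W_d}{H_q}$.
If $p\neq0$, then $\ev_{gp}(\eps^d)\neq0$ for some $g\in G$.
\end{proof}

\begin{lemma}\label{lem:scalar}
For every equivariant linear map $\varphi:\IK[Y]_d\to\IK[X]_d$ between coordinate rings of $G$-varieties there is a scalar $c(\varphi)$ such that
\[
\varphi(\eps_a^d)=c(\varphi)\,\eps_a^d\quad\text{for all }a,
\qquad
\varphi(P)(y_0)=c(\varphi)\,P(y_0)\quad\text{for all }P\in\IK[Y]_d.
\]
\end{lemma}
\begin{proof}
The map $\varphi$ preserves weights, so $\varphi(\eps^d)=c\,\eps^d$ for some $c$, and equivariance gives the first identity.
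For the same reason $\ev_{y_0}\circ\varphi$ is a multiple of $\ev_{y_0}$.
Evaluating at $\eps^d$ shows that the factor is $c$.
\end{proof}

\begin{lemma}\label{lem:bary}
Let $\IK$ have characteristic $\ell$ and let $d=\ell^e$.
For each $\psi\in W_d$ there is a unique $\beta(\psi)\in V$ with $\psi(f^d)=f(\beta(\psi))^d$ for all $f\in V^*$, and $\beta$ is $G$-equivariant.
If $\psi(\eps_a^d)=c\,p(a)^d$ for all $a$, then $\psi(f^d)=c\,f(p)^d$ for all $f\in V^*$.
\end{lemma}
\begin{proof}
The map $f\mapsto\psi(f^d)^{1/d}$ is $\IK$-linear, which defines $\beta(\psi)$.
Equivariance follows from uniqueness.
The last hypothesis says that $\beta(\psi)=c^{1/d}p$.
\end{proof}

\section{Proof of the Main Technical Theorem~\ref{thm:main} using the Frobenius Localization Theorem}\label{sec:proofmain}

The next theorem and the lemma after it hold for any finite dimensional vector space $V$.

\begin{theorem}[Frobenius Localization Theorem]\label{thm:loc}
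Let $\IK$ have characteristic $\ell$, and let $U\subseteq\GL(V)$ be additively generated with level $Q$.
Let $w\geq1$, and let $\psi$ be a $U$-invariant linear functional on $\IK[V]_{Qw}$.
Then $\psi(P^Q)=0$ for every $P\in\IK[V]_w$ that vanishes on $V^U$.
\end{theorem}

We prove it in Section~\ref{sec:loc} and first draw two consequences.

\begin{lemma}\label{lem:key}
In the situation of Theorem~\ref{thm:loc}, let $f\in V^*$ and $F\in\IK[V]_\delta$, where $\delta\leq w$ and $F=f^\delta$ on $V^U$.
If $\psi((f^{w-\delta}F)^Q)=0$, then $\psi(f^{Qw})=0$.
\end{lemma}
\begin{proof}
The form $P:=f^w-f^{w-\delta}F$ vanishes on $V^U$, and $f^{Qw}=P^Q+(f^{w-\delta}F)^Q$.
\end{proof}

\begin{lemma}\label{lem:easyside}
Let $q$ be characterized by unipotent symmetries with level $Q$.
Then $\psi(P^Q)=0$ for all $\psi\in\gen{W_{Qw}}{H_q}$ and all $P\in I(\overline{Gq})_w$.
\end{lemma}
\begin{proof}
Each such $P$ vanishes on $\IK q$, so Theorem~\ref{thm:loc} gives the statement for $H_q$-invariant $\psi$.
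It extends to their translates because $I(\overline{Gq})$ is $G$-stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(f,F)$ be the certificate.

\emph{Part (1).}
Let $\varphi:\IK[Y]_d\to\IK[X]_d$ be equivariant, and define $\psi\in W_d$ by
\begin{equation}\label{eq:psi}
\psi(P):=\varphi(P|_Y)(p).
\end{equation}
This functional is $U$-invariant because $U$ fixes $p$, and it vanishes on $I(Y)_d$.
Lemma~\ref{lem:key} with $w=d/Q$ gives $\psi(f^d)=0$.
On the other hand, Lemma~\ref{lem:scalar} gives
\begin{equation}\label{eq:psitop}
\psi(\eps_a^d)=c(\varphi)\,p(a)^d\quad\text{for all }a.
\end{equation}
By Lemma~\ref{lem:bary} we get $\psi(f^d)=c(\varphi)f(p)^d=c(\varphi)$, and hence $c(\varphi)=0$.
By Lemma~\ref{lem:scalar}, all functions in the image of $\varphi$ vanish at $y_0$.
This holds for every $\varphi$, so $\eps^d$ is not in the sum of the images.

\emph{Part (2).}
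Let $\psi\in\gen{W_d}{H_q}$ be $H_p$-invariant.
It is $U$-invariant, since $U\subseteq H_p$.
Lemmas~\ref{lem:easyside} and~\ref{lem:key} give $\psi(f^d)=0$, that is, $f(\beta(\psi))=0$.
By equivariance $\beta(\psi)\in V^{H_p}=\IK p$, so $\beta(\psi)=0$.
Hence $\psi$ and all its translates vanish on $\eps^d$.
Lemma~\ref{lem:top} gives $\kappa_d(H_p,H_q)=0$.

\emph{Part (3).}
Let $u_1,\ldots,u_s$ generate $U$.
For each $i$ and each coordinate function $x$ on $V$, expand $x\circ u_i(t)$ in powers of $t$.
Let $\lambda_1,\lambda_2,\ldots$ be the linear forms that occur as coefficients of positive powers.
They generate $I(V^U)$, so
\begin{equation}\label{eq:certificate}
f^\delta-F=\textstyle\sum_j B_j\lambda_j
\end{equation}
for some forms $B_j$.
Let $\Lambda\subseteq\IC$ be the ring generated by the coordinates of $p$ and by the coefficients of $f$, of $F$, of the $B_j$ and of the matrix entries of the $u_i(t)$.
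It is a finitely generated domain of characteristic zero, so only finitely many primes are units in $\Lambda$.
Let $\ell$ be any other prime that exceeds $\delta$ and the degrees of the entries of the $u_i(t)$.
There is a ring homomorphism $\Lambda\to\overline{\IF}_\ell$, and we denote reduction along it by a bar.
The $\overline u_i$ are additive one-parameter subgroups, and they generate a group $\overline U$ of level $\ell$.
By \eqref{eq:certificate}, the forms $\overline F$ and $\overline f^{\,\delta}$ agree on the fixed space of $\overline U$.

Put $d=\ell^2$, let $\varphi$ be integral and equivariant, and define $\psi$ by \eqref{eq:psi}.
Then $c(\varphi)=\varphi(\eps^d)(y_0)$ is an integer.
Also $\psi$ takes values in $\Lambda$ on monomials, so it has a reduction $\overline\psi$.
For a monomial $P$ of degree $d$, the equation $\psi(P\circ u_i(t))=\psi(P)$ is an identity in $\Lambda[t]$.
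Hence $\overline\psi$ is $\overline U$-invariant.
Likewise $\overline\psi$ vanishes on the multiples of $\overline F$.
Finally, \eqref{eq:psitop} is a polynomial identity in $a$ over $\Lambda$, so it survives reduction.

Lemmas~\ref{lem:key} and~\ref{lem:bary} over $\overline{\IF}_\ell$ now give
$0=\overline\psi(\overline f^{\,d})=\overline{c(\varphi)}$.
Thus $\ell$ divides $c(\varphi)$, and the value at $y_0$ of every function in $\varphi(\IZ[Y]_d)$ is divisible by $\ell$.
Since $\eps^d(y_0)=1$, these groups do not sum to $\IZ[X]_d$.
\end{proof}

\section{Nonadmissible modules (Proof of Theorem~\ref{thm:sft})}\label{sec:sft}

For part (1), one direction is in Lemma~\ref{lem:top}.
For the other, suppose that $P\in I(\overline{Gq})_w$ does not vanish at $p$.
Then $\ev_p(P^Q)\neq0$, so $\ev_p\notin\gen{W_{Qw}}{H_q}$ by Lemma~\ref{lem:easyside}.

Part (2) needs more, because an invariant functional on a submodule need not extend to an invariant functional on $\IK[V]_d$.
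Put $q:=\det_n$ and $I:=I(\Det_n)$.
Let $S\cong\SL_n$ be the subgroup of $H_q$ that multiplies the matrix of variables from the left.
Every nonadmissible submodule vanishes on $\Det_n$, as noted in Section~\ref{sec:motivation}.
So it suffices to construct one submodule $M$ with zero set $\Det_n$ and with $(M^*)^S=0$.

Let $D\subseteq\IK[V]_\ell$ be the span of the functions
\[
y\mapsto y(a)^{\ell-1}\,(\partial_b y)(a),\qquad a,b\in\IK^{n\times n},
\]
where $\partial_b$ is the derivative in direction $b$.
This is a $G$-submodule.
For $b=a$, Euler's identity shows that the function is $n\,\eps_a^\ell$.
Since $\ell\nmid n$, it follows that
\begin{equation}\label{eq:powersinD}
f^\ell\in D\quad\text{for all }f\in V^*.
\end{equation}

\begin{claim}\label{cla:D}
Every linear functional $\chi$ on $D$ that is annihilated by the Lie algebra $\mathfrak{sl}_n$ of $S$ is a multiple of the evaluation at $q$.
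\end{claim}
\begin{proof}
Evaluations span $D^*$, and scalars can be absorbed into the points.
So we can write $\chi=\sum_i\ev_{y_i}$.
Consider the polynomial differential form
\[
\omega:=\textstyle\sum_i y_i^{\ell-1}\,dy_i
\]
on $\IK^{n\times n}$.
Its value at the point $a$ on the vector $b$ is the value of $\chi$ on the corresponding generator of $D$.
Hence $\chi\mapsto\omega$ is a well defined, injective and equivariant linear map.
Clearly $d\omega=0$.

Regard $\xi\in\mathfrak{sl}_n$ as the vector field $a\mapsto\xi a$, with Lie derivative $\mathcal L_\xi$ and contraction $\iota_\xi$.
By assumption $\mathcal L_\xi\omega=0$, so Cartan's formula gives $d(\iota_\xi\omega)=0$.
For two such vector fields we obtain
\[
\iota_{[\xi,\eta]}\omega=\mathcal L_\xi(\iota_\eta\omega)-\iota_\eta(\mathcal L_\xi\omega)=0.
\]
As $(n,\ell)\neq(2,2)$, commutators span $\mathfrak{sl}_n$.
Thus $\iota_\xi\omega=0$ for all $\xi\in\mathfrak{sl}_n$.

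Put $y:=\sum_i y_i$.
The contraction of $\omega$ with the Euler field $a\mapsto a$ is $\sum_i n\,y_i^\ell=n\,y^\ell$.
The rational form $y^\ell\,dq/q$ has the same contractions with the Euler field and with $\mathfrak{sl}_n$.
Since $\ell\nmid n$, these vector fields span the tangent space at every invertible matrix.
Therefore $\omega=y^\ell\,dq/q$.
Now $\omega$ is polynomial, while $q$ is irreducible and does not divide its partial derivatives.
So $q$ divides $y$, and comparing degrees gives $y=\alpha q$ with $\alpha\in\IK$.
We conclude that $\omega=\alpha^\ell q^{\ell-1}dq$, which means $\chi=\alpha^\ell\ev_q$.
\end{proof}

The orbit $Gq$ is open in $\Det_n$, so $q$ is a smooth point of $\Det_n$.
Let $T\subseteq V$ be the tangent space there.

\begin{claim}\label{cla:normal}
$(V/T)^S=0$.
\end{claim}
\begin{proof}
Let $J$ be the ideal generated by the $n^2$ minors of size $n-1$.
Over any field, $J$ is the vanishing ideal of the matrices of rank at most $n-2$, and by the Gulliksen--Neg\r{a}rd resolution its generators have exactly $2n^2-2$ independent linear relations \cite[Ch.~2]{BV88}.
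Hence $\dim J_n=n^4-(2n^2-2)$.
The space $J_n$ is the image of $q$ under the Lie algebra of $G$, so $J_n\subseteq T$.
The image of $\SL_n\times\SL_n$ in $H_q$ has dimension $2n^2-2$, so $\dim T=\dim Gq\leq\dim J_n$.
Thus $T=J_n$.

It follows that $V/T$ is a space of homogeneous functions of degree $n$ on a set of singular matrices.
The closure of the $S$-orbit of a singular matrix contains $0$, so an $S$-invariant function of this kind is zero.
\end{proof}

Choose $w\geq1$ so large that $I_{\geq w}$ is generated by $I_w$ and all relations among these generators are generated by linear ones.
This holds as soon as $w$ is at least the regularity of $I$ \cite{EG84}.
Define the $G$-submodule
\[
M:=\spn\{\,E\,P^\ell \mid E\in D,\ P\in I_w\,\}\subseteq\IK[V]_{\ell(w+1)}.
\]
By \eqref{eq:powersinD}, its zero set is $\Det_n$.

Let $\psi\in(M^*)^S$.
The Lie algebra of $S$ annihilates $\psi$.
It acts on $\IK[V]$ by derivations, so it also annihilates $P^\ell$.
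Hence Claim~\ref{cla:D} applies to $E\mapsto\psi(EP^\ell)$ for each $P\in I_w$, and we can write
\[
\psi(E\,P^\ell)=E(q)\,\theta(P)^\ell
\]
with a unique scalar $\theta(P)$.
The map $\theta:I_w\to\IK$ is linear and $S$-invariant.

Suppose that $\sum_i f_iP_i=0$ with $f_i\in V^*$ and $P_i\in I_w$.
We take the $\ell$-th power, apply $\psi$ using \eqref{eq:powersinD}, and take the $\ell$-th root. This gives $\sum_i f_i(q)\theta(P_i)=0$.
By the choice of $w$, the map $\theta$ therefore extends to a homomorphism of $\IK[V]$-modules $I_{\geq w}\to\IK[V]/\mathfrak m$, where $\mathfrak m$ is the maximal ideal of $q$.
Since $q\neq0$, we have $I_{\geq w}/\mathfrak mI_{\geq w}=I/\mathfrak mI$.
Since $q$ is a smooth point, taking differentials at $q$ identifies $I/\mathfrak mI$ with $(V/T)^*$.
These identifications are $S$-equivariant, so $\theta$ is an element of $(V/T)^S$.
Claim~\ref{cla:normal} gives $\theta=0$, and hence $\psi=0$.
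This proves Theorem~\ref{thm:sft}.\qed

\section{The padded permanent (Proof of Theorem~\ref{thm:perdet})}\label{sec:perdet}

The second implication holds because an obstruction excludes containment.
For the first we construct a certificate for $p:=z^{n-r}\hdet_r$ in $V=\Poly^n\IK^{n^2}$.

\paragraph{The point $p$ lies in $\Per_{m,n}$}
The coefficients of $\hdet_r$ lie in $\{0,1,-1\}$ and are computable in polynomial time.
So the family lies in $\VNP$ by Valiant's criterion.
The permanent is $\VNP$-complete in characteristic different from $2$ (see \cite{Val79} and \cite[Ch.~2]{Bur00} for both facts).
Hence there is $a\geq2$ such that $\hdet_r$ is a projection of $\per_m$ whenever $m\geq r^a$.
Homogenizing with $z$ shows that $p$ is obtained from $z^{n-m}\per_m$ by a linear substitution.
There are enough variables, since $r^4+1\leq n^2$.

\paragraph{The point $p$ is characterized by its symmetries}
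Write $x$ for the $r^4$ variables of $\hdet_r$, and let $U=(\SL_r)^4$ act on them and fix all other variables.
The group $H_p$ contains the rescalings of the unused variables.
It also contains the substitutions $(z,x)\mapsto(t^rz,t^{r-n}x)$, which multiply a monomial in $z$ and $x$ of degree $j$ in $x$ by $t^{n(r-j)}$.
So every $H_p$-invariant is $z^{n-r}$ times a form of degree $r$ in $x$.
Since $U\subseteq H_p$, Lemma~\ref{lem:unique} gives $V^{H_p}=\IK p$.

\paragraph{Removing the padding}
For $y\in V$, let $\tilde y(x)$ be the result of setting $z$ to $1$ and the unused variables to $0$.
Let $\pi(y)$ be the homogeneous component of degree $r$ of $\tilde y$, and let $Z$ be the closure of $\pi(\Det_n)$.

\begin{claim}\label{cla:unpad}
There is a constant $C$ such that $\hdet_r\in Z$ implies $\dcbar(\per_r)\leq Cn^4$.
\end{claim}
\begin{proof}
For $y\in G\,\det_n$, the polynomial $\tilde y$ is a determinant of size $n$ with affine linear entries.
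By interpolation, $\pi(y)$ is a linear combination of $n+1$ polynomials $\tilde y(t_jx)$.
Each of these has an algebraic branching program with $O(n^3)$ vertices \cite{MV97}.
So $\pi(y)$ has one with $O(n^4)$ vertices, and it is a determinant of size $Cn^4$ with affine linear entries \cite{Val79}.
These polynomials $\pi(y)$ are dense in $Z$.

Now set $x_{i,j,k,l}$ to zero unless $i=j$ and $k=l$.
In $\hdet_r$ only the terms with $\sigma_2=\textup{id}$ and $\sigma_3=\sigma_4$ survive, and they sum to $\per_r$ in the variables $x_{i,i,k,k}$.
So $\per_r$ is a limit of determinants of size $Cn^4$, and homogenizing proves the claim.
\end{proof}

\paragraph{The certificate}
Assume that $\dcbar(\per_r)>Cn^4$, so that $\hdet_r\notin Z$.
The cone $Z$ is the closure of the image of a polynomial map of degree $n$ in $n^4$ variables.
It is therefore irreducible, and its degree is at most $n^{n^4}$ by B\'ezout's theorem \cite[Ch.~8]{BCS97}.
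An irreducible variety is the zero set of polynomials whose degrees are at most its own degree \cite[Prop.~3]{Hei83}.
Hence there is a form $F_0\in I(Z)$ of degree $\delta\leq n^{n^4}$ with $F_0(\hdet_r)=1$.

Put $F:=F_0\circ\pi\in I(\Det_n)$, and let $f(y)$ be the coefficient of $\prod_i x_{i,i,i,i}$ in $\pi(y)$.
Then $f(p)=1$.
For $y\in V^U$, Lemma~\ref{lem:unique} gives $\pi(y)=f(y)\hdet_r$, and so $F(y)=f(y)^\delta$.
Thus $(f,F)$ is a certificate for $(p,\Det_n,U)$.

In characteristic $\ell$, the group $U$ and the polynomial $\det_n$ have a common level $Q\leq\ell n$.
Using $n\leq\ell^{n-1}$ we get $Q\delta\leq\ell\,n^{n^4+1}\leq\ell^{n^5}$.
All assertions now follow from Theorem~\ref{thm:main} with $X=\Per_{m,n}$ and $Y=\Det_n$.\qed

\section{Multiplication tensors (Proof of Theorem~\ref{thm:tensors})}\label{sec:tensors}

For each of finitely many nilpotent generators $x$ of $\cA$ put $e_t:=\exp(tx)$.
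In characteristic $\ell$ the series is cut off before the term of degree $\ell$, and $e_se_t=e_{s+t}$ holds because $x^\ell=0$.
On bilinear maps $\nu:\cA\times\cA\to\cA$, consider the three additive one-parameter subgroups that send $\nu(a,b)$ to
\[
e_t\,\nu(e_{-t}a,b),\qquad \nu(ae_{-t},e_tb),\qquad \nu(a,be_{-t})\,e_t.
\]
Extend them by the identity on the unused coordinates of $\IK^\varrho$.
Together they generate a group $U\subseteq G$ that fixes $\mu_\cA$.

Let $\nu$ be fixed by $U$.
Differentiating at $t=0$ gives
\[
\nu(xa,b)=x\,\nu(a,b),\qquad \nu(ax,b)=\nu(a,xb),\qquad \nu(a,bx)=\nu(a,b)\,x
\]
for the generators $x$, and hence for all $x\in\cA$.
With $\zeta:=\nu(1,1)$ we obtain $\nu(a,b)=a\zeta b$ and $x\zeta=\nu(x,1)=\nu(1,x)=\zeta x$.
So $\nu=\zeta\mu_\cA$ with $\zeta$ central.

Suppose that $\mu_\cA\in\spn(\Sigma_\varrho^U)$.
The projection that deletes the unused coordinates commutes with $U$ and preserves $\Sigma_\varrho$.
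So $\mu_\cA$ is a linear combination of tensors $\zeta_i\mu_\cA\in\Sigma_\varrho$ with central $\zeta_i$, and $1$ is a linear combination of the $\zeta_i$.
Since the center is local, some $\zeta_i$ is a unit.
Then $\zeta_i\mu_\cA\in G\mu_\cA$, and so $\mu_\cA\in\Sigma_\varrho$.

Thus, if the border rank of $\mu_\cA$ exceeds $\varrho$, then Lemma~\ref{lem:cert} provides a certificate and Theorem~\ref{thm:main} provides an obstruction.
The converse is immediate from Definition~\ref{def:obstruction}.\qed

\section{Two examples with power sums}\label{sec:powersums}

We return to the polynomials of \cite{IK20}.
Both separations below are classical.
They are included because the fixed points can be analyzed by hand, so that the obstructions do not depend on any outside lower bound.

\begin{proposition}
Let $\IK=\IC$, $n\geq3$ and $G=\GL_n$.
There is an integral occurrence obstruction against
$\overline{G(x_1^n+\cdots+x_n^n)}\subseteq\overline{G(x_1\cdots x_n)}$.
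\end{proposition}
\begin{proof}
The coefficient of $t^2$ in $(x_1+tx_2+t^2x_3)^n$ is a limit of linear combinations of three powers.
After rescaling variables, it follows that $p:=x_1^{n-2}(2x_1x_3-x_2^2)$ lies in the first orbit closure.
It is fixed by the additive group $U$ of substitutions $x_2\mapsto x_2+tx_1$, $x_3\mapsto x_3+tx_2+\frac12t^2x_1$.
The second orbit closure $Y$ consists of the products of $n$ linear forms.
Since $U$ is connected and unipotent, it fixes every factor of a nonzero fixed product.
A fixed linear form involves neither $x_2$ nor $x_3$, so $p\notin\spn(Y^U)$.
Now apply Lemma~\ref{lem:cert} and Theorem~\ref{thm:main}.
\end{proof}

\begin{proposition}
Let $m$ be even, let $m^2\leq\varrho<2^m$, and let $G=\GL_\varrho$.
In every positive characteristic there is an occurrence obstruction against
$\overline{G\,\per_m}\subseteq\overline{G(x_1^m+\cdots+x_\varrho^m)}$, and over $\IC$ there is an integral one.
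\end{proposition}
\begin{proof}
Restricting to block diagonal matrices and changing signs turns $\per_m$ into a product $p$ of $m/2$ determinants of size $2$ in disjoint variables.
Let $U$ be the product of one copy of $\SL_2\times\SL_2$ for each block.
By Lemma~\ref{lem:unique}, for $y\in V^U$ the component of $y$ that has degree $2$ in every block is $f(y)p$, where $f$ is the coefficient of the product of the diagonal variables.

Let $N(y)$ be the $2^m\times2^m$ matrix $(\partial_\alpha\partial_\beta y)$, where $\alpha$ and $\beta$ each select one variable from every block.
It depends only on the component just described.
It has rank at most $1$ at a power of a linear form.
At $p$ it is a Kronecker power of the invertible Hessian of $\det_2$.
Hence $f$ and $F(y):=\det N(y)/\det N(p)$ form a certificate, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proof of the Frobenius Localization Theorem~\ref{thm:loc}}\label{sec:loc}

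We need a special case of Hochschild's identity \cite{Hoc55}, and we include a proof.

\begin{lemma}\label{lem:hochschild}
Let $\xi$ be a derivation of a commutative $\IF_\ell$-algebra $R$ with $\xi^\ell=0$.
For all $a,b\in R$,
\[
(b\,\xi a)^\ell=-\,\xi^{\ell-1}\big(b^\ell a^{\ell-1}\,\xi a\big).
\]
\end{lemma}
\begin{proof}
Since $\xi(b^\ell)=0$, we may assume that $b=1$.
By the Leibniz rule, $\Theta(x):=\sum_{i<\ell}t^i\xi^i(x)/i!$ defines a ring homomorphism $R\to R[t]/(t^\ell)$.
Let $A\in R[t]$ be the polynomial of degree less than $\ell$ that represents $\Theta(a)$.
Since $\xi^\ell a=0$, its derivative $A'$ represents $\Theta(\xi a)$.
Writing $[t^i]$ for the coefficient of $t^i$, we have
\[
\frac{\xi^{\ell-1}(a^{\ell-1}\xi a)}{(\ell-1)!}
=[t^{\ell-1}]\,A^{\ell-1}A'
=[t^\ell]\,A^\ell
=(\xi a)^\ell.
\]
The middle equality follows over $\IZ$, for a polynomial $A$ with indeterminate coefficients, by canceling $\ell$ in $(A^\ell)'=\ell A^{\ell-1}A'$.
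It therefore holds over every commutative ring.
Finally, $(\ell-1)!=-1$ in $\IF_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
The space $V^U$ is the intersection of the fixed spaces of the generating one-parameter subgroups.
These are linear subspaces, so $I(V^U)$ is the sum of their ideals.
Since $P\mapsto P^Q$ is additive, we may assume that $U$ is a single one-parameter subgroup
\[
u(t)=\textstyle\sum_{i<Q}t^iD_i,\qquad D_0=\textup{id}.
\]
Write $Q=\ell^j$. We use induction on $j$.
For $j=0$ the action is trivial and $P=0$.

Let $j\geq1$.
Comparing coefficients in $u(s)u(t)=u(s+t)$ shows that the $D_i$ commute and that
\begin{equation}\label{eq:divided}
D_{i-1}D_1=i\,D_i\qquad\text{for all }i\geq1.
\end{equation}
In particular $D_1^\ell=\ell!\,D_\ell=0$.
The subspace $V_1:=\ker D_1$ is stable under $u$.
By \eqref{eq:divided}, the operator $D_i$ vanishes on $V_1$ whenever $\ell\nmid i$.
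Hence $u(t)|_{V_1}=u_1(t^\ell)$ for an additive one-parameter subgroup $u_1$ of $\GL(V_1)$ of level $Q/\ell$.
The fixed space of $u_1$ is $V^U$.

Let $\xi$ be the derivation of $\IK[V]$ that sends a polynomial $B$ to $[t^1]\,B\circ u(t)$.
The invariance of $\psi$ gives $\psi\circ\xi=0$.
On linear forms we have $\xi a=a\circ D_1$.
So the derivation $\xi^\ell$ annihilates the linear forms and is therefore zero.
Moreover, the forms $\xi a$ with $a\in V^*$ generate $I(V_1)$.
By Lemma~\ref{lem:hochschild} and the additivity of $\ell$-th powers,
\[
\psi(B^\ell)=0\qquad\text{for all }B\in I(V_1)_{Qw/\ell}.
\]
Consequently $\psi_1(B|_{V_1}):=\psi(B^\ell)^{1/\ell}$ is a well defined $\IK$-linear functional on $\IK[V_1]_{Qw/\ell}$, and it is $u_1$-invariant.
If $P$ vanishes on $V^U$, the induction hypothesis gives
\[
\psi(P^Q)=\psi_1\big((P|_{V_1})^{Q/\ell}\big)^\ell=0.\qedhere
\]
\end{proof}

\begin{thebibliography}{BFRSW25}
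\small

\bibitem[BC08]{BC08} F.~M. Bleher and T.~Chinburg. Galois structure of homogeneous coordinate rings. \emph{Trans. Amer. Math. Soc.} 360, 2008. arXiv:math/0504281.

\bibitem[BCS97]{BCS97} P.~B\"urgisser, M.~Clausen and M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.

\bibitem[BFRSW25]{BFRSW25} J.~Baine, T.~Fell, A.~Romanov, A.~Sherman and G.~Williamson. A remarkable functor on $G$-modules. arXiv:2505.07144, 2025.

\bibitem[BI13]{BI13} P.~B\"urgisser and C.~Ikenmeyer. Explicit lower bounds via geometric complexity theory. \emph{Proc. 45th STOC}, 2013.

\bibitem[BIP19]{BIP19} P.~B\"urgisser, C.~Ikenmeyer and G.~Panova. No occurrence obstructions in geometric complexity theory. \emph{J. Amer. Math. Soc.} 32:163--193, 2019.

\bibitem[B\"ur00]{Bur00} P.~B\"urgisser. \emph{Completeness and Reduction in Algebraic Complexity Theory}. Springer, 2000.

\bibitem[B\"ur04]{Bur04} P.~B\"urgisser. The complexity of factors of multivariate polynomials. \emph{Found. Comput. Math.} 4:369--396, 2004.

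\bibitem[BV88]{BV88} W.~Bruns and U.~Vetter. \emph{Determinantal Rings}. Lecture Notes in Math. 1327, Springer, 1988.

\bibitem[Cla26]{Cla26} Claude (Anthropic). $\mathrm{VP}\neq\mathrm{VNP}$ over every field. Preprint, 2026.

\bibitem[DIP20]{DIP20} J.~D\"orfler, C.~Ikenmeyer and G.~Panova. On geometric complexity theory: Multiplicity obstructions are stronger than occurrence obstructions. \emph{SIAM J. Appl. Algebra Geom.} 4, 2020.

\bibitem[EG84]{EG84} D.~Eisenbud and S.~Goto. Linear free resolutions and minimal multiplicity. \emph{J. Algebra} 88:89--133, 1984.

\bibitem[Gur04]{Gur04} L.~Gurvits. Classical complexity and quantum entanglement. \emph{J. Comput. System Sci.} 69:448--484, 2004.

\bibitem[Hei83]{Hei83} J.~Heintz. Definability and fast quantifier elimination in algebraically closed fields. \emph{Theoret. Comput. Sci.} 24:239--277, 1983.

\bibitem[Hoc55]{Hoc55} G.~Hochschild. Simple algebras with purely inseparable splitting fields of exponent~1. \emph{Trans. Amer. Math. Soc.} 79:477--489, 1955.

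\bibitem[IK20]{IK20} C.~Ikenmeyer and U.~Kandasamy. Implementing geometric complexity theory: On the separation of orbit closures via symmetries. \emph{Proc. 52nd STOC}, 713--726, 2020. arXiv:1911.03990.

\bibitem[Ike26]{Ike26} C.~Ikenmeyer. Kronecker products and iterated matrix multiplication. arXiv:2606.08363, 2026.

\bibitem[MS01]{MS01} K.~D. Mulmuley and M.~Sohoni. Geometric complexity theory I: An approach to the P vs.\ NP and related problems. \emph{SIAM J. Comput.} 31:496--526, 2001.

\bibitem[MS08]{MS08} K.~D. Mulmuley and M.~Sohoni. Geometric complexity theory II: Towards explicit obstructions for embeddings among class varieties. \emph{SIAM J. Comput.} 38:1175--1206, 2008. Section numbers refer to arXiv:cs/0612134.

\bibitem[Mul09]{Mul09} K.~D. Mulmuley. On P vs.\ NP, geometric complexity theory, and the Riemann hypothesis. arXiv:0908.1936, 2009.

\bibitem[MV97]{MV97} M.~Mahajan and V.~Vinay. Determinant: Combinatorics, algorithms, and complexity. \emph{Chicago J. Theoret. Comput. Sci.}, Article~5, 1997.

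\bibitem[MW22]{MW22} E.~McDowell and M.~Wildon. Modular plethystic isomorphisms for two-dimensional linear groups. \emph{J. Algebra}, 2022. arXiv:2105.00538.

\bibitem[OAI26]{OAI26} OpenAI. Circuit lower bounds for Hamiltonian cycle and the permanent. OpenAI Math Release preprint, November 24, 2026.

\bibitem[One26]{One26} One equality test over the complex numbers. arXiv:2612.33365, 2026.

\bibitem[Pru26]{Pru26} M.~Prunescu. The permanent in the squarefree Nullsack and Knapsack polynomials. arXiv:2612.15716, 2026.

\bibitem[Sym22]{Sym22} P.~Symonds. The module structure of a group action on a ring. arXiv:2205.03379, 2022.

\bibitem[Val79]{Val79} L.~G. Valiant. Completeness classes in algebra. \emph{Proc. 11th STOC}, 249--261, 1979.

\end{thebibliography}

\end{document}
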